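\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}

\title{Security Games from Both Sides:\\ A Short Proof that Equilibria and Best Responses Are Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{security game}, a defender covers a set of targets drawn from a set system $\E$, and an attacker strikes one target. Xu (2016) proved that solving zero-sum security games over $\E$ is polynomial-time equivalent to maximizing non-negative weights over $\E$. His proof rests on the Gr\"otschel--Lov\'asz--Schrijver theory of oracles, including the reduction from optimization to membership.

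We give a short proof that uses none of this theory. Both directions come from the same linear program, written once over the defender's pure strategies and once over the vertices of the attacker's polyhedron. The best or worst Nash equilibrium of a general-sum game is then obtained from two zero-sum games. Xu also states the equivalence for the strong Stackelberg equilibrium. We show that this clause holds for downward-closed $\E$ but fails for general $\E$ unless $\mathrm{P}=\mathrm{NP}$, and we prove a corrected version for every $\E$: one weight must be allowed to be negative.
\end{abstract}

\section{Introduction}
An agency with too few guards to watch every target has to randomize its patrols, knowing that an adversary will look for the weakest point. Security games model this conflict, and their equilibria are used to schedule airport checkpoints, air marshals and port patrols \cite{tambe}. The feasible deployments form a set system $\E$, usually of exponential size. For which set systems can an equilibrium be found efficiently?

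Xu \cite{xu} answered this question. Zero-sum games over $\E$ are tractable exactly when the defender's best response problem (DBR), that of finding a member of $\E$ of largest non-negative weight, is tractable. The harder half of this theorem is the reduction from DBR to the game. Xu enlarges $\E$ by all subsets of its members, shows that the resulting polytope is down-monotone, and tests membership in it by solving a game. He then invokes the theorem that membership suffices for optimization, and perturbs the objective to get back into $\E$. The other half uses a second oracle theorem, on separation and dual solutions. This paper replaces the two arguments by one elementary argument, used twice.

\subsection{Our Results}
We prove Xu's main equivalence \cite[Theorem 4.1]{xu} for every set system, with exact and deterministic reductions (Theorem~\ref{thm:main}). As in \cite{xu}, the reduction from DBR needs only the \emph{values} of games. The idea is that solving a game is itself linear optimization over a finite set $W$ belonging to the attacker. The best mixture of points of $\E$ solves the game, and the best mixture of points of $W$ gives the optimal DBR weight. The oracle lemmas behind this are proved from scratch. We assume only textbook facts about linear programs, listed in Section~\ref{sec:basics}.

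We then derive the equivalence for the best and worst Nash equilibrium \cite[Theorem 5.3]{xu}, again for every set system (Theorem~\ref{thm:NE}).

One claim of \cite{xu} is not proved here as stated, because it is false unless $\mathrm{P}=\mathrm{NP}$. This is the reduction from the strong Stackelberg equilibrium to DBR for arbitrary $\E$ \cite[Theorem 5.1]{xu}. Proposition~\ref{prop:hard} gives a counterexample. Theorem~\ref{thm:SSE} proves the claim for downward-closed $\E$, proves its converse for all $\E$, and identifies the equivalent combinatorial problem in general.

\subsection{Related Work}
The closest work besides \cite{xu} is by Wang, Liu and Shroff \cite{wls} and by Wang and Shroff \cite{ws}. They extend the equivalence to non-additive utilities and several attacker resources, and they too rely on the oracle theorems of Gr\"otschel, Lov\'asz and Schrijver \cite{gls81,gls88}. Our exchange of the two players is in the spirit of the anti-blocker argument of \cite{gls81}, which shows that the weighted fractional chromatic number is NP-hard.

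The statements of our three oracle lemmas are classical consequences of the same theory, and we include proofs to show how little is needed. The iteration in Lemma~\ref{lem:perc} is a form of the second-order perceptron of Cesa-Bianchi, Conconi and Gentile \cite{ccg}, with each example rescaled. Normalizing in the current metric and measuring progress by a determinant are familiar from the ellipsoid method and from rescaling algorithms such as that of Dadush, V\'egh and Zambelli \cite{dvz}. Cai et al.\ \cite{cai} use a related self-normalized update for inverse optimization. Lemma~\ref{lem:lex} is the usual lexicographic perturbation. Solving an explicit program over the generated columns, as in Lemma~\ref{lem:mix}, follows \cite{gls81,kk}.

For general-sum games, Korzhyk et al.\ \cite{korzhyk} showed that the defender's Nash strategies are those that minimize the attacker's best payoff. They also showed that Stackelberg strategies can differ from these when subsets of schedules need not be schedules. Xu \cite{xu} observed that the defender's utility is linear on the attacker's Nash strategies. We rederive what we need of these facts. The use of one linear program per follower action is due to Conitzer and Sandholm \cite{cs}.

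\section{Preliminaries}
\subsection{Linear Programming Basics}\label{sec:basics}
All inputs are rational. \emph{Efficient} means polynomial in the dimension and the bit length of the input, and reductions may call their oracle many times. A rational number or vector is \emph{short} if its bit length is at most a known polynomial in these quantities. A \emph{short set} is a non-empty set of short vectors; it is finite but may be exponentially large. We write $\Delta_n$ for the probability simplex. Vector inequalities and the product $\circ$ are entrywise. We use four standard facts \cite{schrijver}.
\begin{itemize}
\item[(F1)] Linear programming duality, and hence the minimax theorem.
\item[(F2)] An explicitly listed linear program can be solved efficiently.
\item[(F3)] By Cramer's rule, a solvable system of any number of short weak linear inequalities has a short solution, and its vertices are short. The optimum of a short objective over it is short if finite. By duality, the same holds for the optimum of a program with a short right-hand side and any number of short columns.
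\item[(F4)] An unknown short number can be found efficiently from comparisons with rationals, by binary search and continued fractions.
\end{itemize}

\subsection{Values, Maximizers and Mixtures via Oracles}
\begin{lemma}\label{lem:perc}
Let $A\subseteq\ZZ^m$ be a short set. Suppose that an oracle, given $u\in\QQ^m$, returns some $a\in A$ with $a\cdot u\le0$ or reports that there is none. Then we can efficiently find either a solution of the system $a\cdot u>0$ $(a\in A)$ or an unsolvable subsystem.
\end{lemma}
\begin{proof}
We may assume that the oracle never returns $0$, which is an unsolvable subsystem by itself. By (F3) there is a short integer $R$ such that $\|a\|\le R$ for all $a\in A$, and every solvable subsystem has a solution $u^*$ with $\|u^*\|\le R$ and $a\cdot u^*\ge1$ on its rows. Let $k$ be the least positive integer with $2^{k^2/4}>(1+4R^4)^m$, and write $\|v\|_M=\sqrt{v^TMv}$.

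Start with $M=I$ and $s=0$, and perform $k^4$ rounds. In each round query $u=M^{-1}s$, and stop if it is a solution. Otherwise scale the answer $a$ to $q=\lambda a$, where $\lambda\in 2^{\ZZ}$ is chosen so that $\frac1{2k}<\|q\|_{M^{-1}}\le\frac1k$, and update
\[
M\leftarrow M+qq^T,\qquad s\leftarrow s+q .
\]
A round multiplies $\det M$ by $1+\|q\|_{M^{-1}}^2$. Hence $\det M\le \exp(k^2)$ throughout, and $\det M\ge2^{k^2/4}$ after the last round. Since $M\succeq I$, its eigenvalues stay in $[1,\exp(k^2)]$. So every $\lambda$ is a short power of $2$, and all numbers remain short.

Suppose that all rounds are completed but the returned rows form a solvable subsystem, and take $u^*$ as above. We track two norms.
\begin{itemize}
\item A round adds at most $1/k^2$ to $\|s\|_{M^{-1}}^2$, because $q^TM^{-1}s\le0$ and $M^{-1}$ decreases. So $\|s\|_{M^{-1}}\le k$ at the end.
\item A round adds $(q\cdot u^*)^2$ to $\|u^*\|_M^2$, and $0\le q\cdot u^*\le\|u^*\|_M/k$ by Cauchy--Schwarz. So it adds at most $q\cdot u^*/(2k)$ to $\|u^*\|_M$.
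\end{itemize}
Summing over the rounds and using Cauchy--Schwarz again, we have at the end
\[
\|u^*\|_M\le R+\frac{s\cdot u^*}{2k}\le R+\frac12\|u^*\|_M .
\]
Therefore $\sum\lambda^2\le\sum(q\cdot u^*)^2\le\|u^*\|_M^2\le4R^2$. Every eigenvalue of $M=I+\sum\lambda^2aa^T$ is then at most $1+4R^4$, which contradicts $\det M\ge2^{k^2/4}$.
\end{proof}

For a short set $V\subseteq\QQ^m$, put $h_V(u)=\max_{v\in V}u\cdot v$. A point of $V$ attaining this value is a \emph{maximizer} of $u$. The next two lemmas turn values into maximizers, and maximizers into mixtures.

\begin{lemma}\label{lem:lex}
A maximizer of $u\in\QQ^m$ can be found efficiently from the values of $h_V$ at $m+1$ points of $u+[0,\frac12]^m$.
\end{lemma}
\begin{proof}
Choose a short integer $K\ge1$ such that, for $v,v'\in V$, each of the numbers $u\cdot(v-v')$ and $v_i-v_i'$ is zero or has absolute value in $[1/K,K]$. Put $\eps=1/(2K^2)$ and $u^{(j)}=u+(\eps,\eps^2,\dots,\eps^j,0,\dots,0)$ for $0\le j\le m$. Let $v^*\in V$ maximize $(u\cdot v,v_1,\dots,v_m)$ lexicographically.

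For $v\in V$, view $u^{(j)}\cdot(v^*-v)$ as a polynomial in $\eps$. Its first non-zero coefficient, if any, is at least $1/K$, and the later ones are at least $-K$. It is therefore non-negative, since $K\eps/(1-\eps)\le1/K$. So $v^*$ maximizes every $u^{(j)}$, and $v_j^*=\eps^{-j}\big(h_V(u^{(j)})-h_V(u^{(j-1)})\big)$.
\end{proof}

\begin{lemma}\label{lem:mix}
Suppose that an oracle returns a maximizer in $V$ for every $u>0$. Then for any $b\in\QQ^m$ and non-zero $d\in\QQ_+^m$ we can efficiently solve
\begin{equation}\label{eq:mix}
t(V)=\max\{t:\ x\in\conv V,\ x\ge b+td\}.
\end{equation}
That is, we detect infeasibility ($t(V)=-\infty$), or find $t(V)$ and an optimal $x$ as an explicit mixture of points of $V$.
\end{lemma}
\begin{proof}
Fix $t$. By the minimax theorem, a set $S\subseteq V$ has $t(S)<t$ if and only if the system
\[
u_i>0\quad(1\le i\le m),\qquad (b+td-v)\cdot u>0\quad(v\in S)
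\]
is solvable. For $S=V$, we can find a violated row by checking the signs of $u$ and then calling the oracle. After clearing denominators in each row, Lemma~\ref{lem:perc} thus either shows that $t(V)<t$ or lists a set $S$ with $t\le t(S)$.

By (F3), a short integer $K$ bounds the numerator and denominator of every finite $t(S)$ in absolute value. Binary search over the multiples of $1/K^2$ in $[-K,K]$ either shows infeasibility or finds $t$ and $S$ with $t\le t(S)\le t(V)<t+1/K^2$. Then $t(S)=t(V)$, and we solve the explicit program over $S$ by (F2).
\end{proof}

\section{The Security Game Model}
\subsection{Strategies, Payoffs and Equilibria}
There are $n$ targets. The defender's pure strategies form a non-empty set $\E\subseteq\{0,1\}^n$. A mixture of them affects payoffs only through its mean $x\in\PP=\conv\E$. The attacker plays $y\in\Delta_n$. An attack on target $i$ pays the defender $r_i$ if $i$ is covered and $c_i<r_i$ otherwise. It pays the attacker $\zeta_i$ if $i$ is covered and $\rho_i>\zeta_i$ otherwise. With $\alpha=r-c>0$ and $\beta=\rho-\zeta>0$, the utilities are
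\[
U^d(x,y)=\sum_i y_i(c_i+\alpha_ix_i),\qquad U^a(x,y)=\sum_i y_i(\rho_i-\beta_ix_i).
\]
In a problem \emph{over} $\E$, the payoffs are the input and are otherwise unrestricted.

A \emph{Nash equilibrium} (NE) is a pair of mutual best responses. It is \emph{best} or \emph{worst} if it maximizes or minimizes $U^d$ among all NE. A \emph{strong Stackelberg equilibrium} (SSE) maximizes $U^d$ over pairs $(x,k)$ in which target $k$ is a best response to $x$.

A game with $U^a=-U^d$ is \emph{zero-sum}, and its NE are its \emph{minimax equilibria}. It is specified by $(c,\alpha)$, and its value is
\[
\val(c,\alpha)=\max_{x\in\PP}\min_i\,(c_i+\alpha_ix_i).
\]
Every NE or SSE of a zero-sum game attains this maximum, and so reveals the value. Our algorithms output the defender's strategy as an explicit distribution on $\E$.

\subsection{The Combinatorial Problem}
\begin{problem}[Defender Best Response]
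The \emph{DBR} problem over $\E$ asks, given $w\in\QQ_+^n$, for some $e\in\E$ that maximizes $w\cdot e$. The problem $\mathrm{DBR}^-$ is the same, except that one entry of $w$ may be negative.
\end{problem}
\noindent A best response to $y$ is a solution of DBR with $w=\alpha\circ y$.

\section{Zero-Sum Games and Best Responses Solve Each Other}\label{sec:zero}
\begin{theorem}[Xu \cite{xu}]\label{thm:main}
For every $\E$, the following problems reduce to one another in polynomial time: DBR over $\E$, computing a minimax equilibrium of a zero-sum security game over $\E$, and computing the value of such a game.
\end{theorem}

An equilibrium reveals the value, so two reductions remain. Both use the attacker's polyhedron
\[
D_\alpha=\{(y,s)\in\Delta_n\times\RR:\ s\le-h_\E(\alpha\circ y)\}.
\]
Besides the simplex constraints it has one short inequality for each $e\in\E$, so its vertex set $W_\alpha$ is short by (F3). Its only unbounded direction is that of decreasing $s$, so it is the sum of $\conv W_\alpha$ and this ray. By the minimax theorem,
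\begin{equation}\label{eq:key}
\val(c,\alpha)=\min_{y\in\Delta_n}\big[c\cdot y+h_\E(\alpha\circ y)\big]=-h_{W_\alpha}(-c,1).
\end{equation}
The attacker's optimal strategies are exactly the convex combinations of the $y$-parts of the maximizers of $(-c,1)$ in $W_\alpha$.

\subsection*{From a DBR Oracle to a Minimax Equilibrium}
Apply Lemma~\ref{lem:mix} with $V=\E$, $b_i=-c_i/\alpha_i$ and $d_i=1/\alpha_i$. The constraints of \eqref{eq:mix} read $c_i+\alpha_ix_i\ge t$, so we obtain the value and an optimal defender strategy. By \eqref{eq:key} and scaling, we can now evaluate $h_{W_\alpha}$ at every vector whose last entry is positive. Lemma~\ref{lem:lex} gives a maximizer of $(-c,1)$, and hence an optimal attacker strategy.

\subsection*{From Game Values to DBR}
Let $W=W_{\mathbf 1}$, where $\mathbf 1$ is the all-ones vector. By \eqref{eq:key} and Lemma~\ref{lem:lex}, game values give a maximizer in $W$ for every positive vector. So Lemma~\ref{lem:mix} applies to $V=W$. For $w\in\Delta_n$, take $b=(w,0)$ and $d=(0,\dots,0,1)$. The lemma computes
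\[
\max\{t:\ (y,s)\in\conv W,\ y\ge w,\ s\ge t\}.
\]
Since $y$ and $w$ both sum to $1$, the constraint $y\ge w$ forces $y=w$. The maximum is therefore the largest $s$ with $(w,s)\in D_{\mathbf 1}$, which is $-h_\E(w)$. By scaling we can evaluate $h_\E$ on all of $\QQ_+^n$, and Lemma~\ref{lem:lex} solves DBR. This proves Theorem~\ref{thm:main}. \qed

\medskip
The proof used only that $\E$ is a short set, and not that its entries are $0$ or $1$. We will need this once below.

\section{General-Sum Games}
We begin with commitment. The proof of \cite[Theorem 5.1]{xu} asserts that DBR can separate over the dual of the program that induces an attack on a given target $k$. But covering $k$ drives the attacker away from it, so the weight on $k$ in that separation problem can be negative. The next theorem shows that this one weight accounts for the whole difference.

\begin{theorem}\label{thm:SSE}
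For every $\E$ with $n\ge2$, computing an SSE over $\E$ is polynomial-time equivalent to $\mathrm{DBR}^-$ over $\E$. In particular, DBR reduces to computing an SSE. If $\E$ is downward closed, the converse holds too.
\end{theorem}
\begin{proof}
Suppose that we can solve $\mathrm{DBR}^-$. For each target $k$ we maximize $x_k$ subject to $k$ being a best response, and we keep the feasible outcome that the defender likes most. Define an invertible linear map $L$ by $(Lx)_k=x_k$ and $(Lx)_i=\beta_ix_i-\beta_kx_k$ for $i\ne k$. The program for $k$ is \eqref{eq:mix} with $V=L(\E)$, $b_i=\rho_i-\rho_k$, and $d$ the $k$th unit vector. For $u>0$, only the $k$th entry of $L^Tu$ can be negative, so Lemma~\ref{lem:mix} applies.

Conversely, suppose that we can compute an SSE. Then we have zero-sum values, and Theorem~\ref{thm:main} solves DBR. Now let $w$ have a single negative entry $w_k$. Scale $w$ to be integral and add $1/n$ to its other entries, which creates no new maximizers. By Lemma~\ref{lem:lex}, it is then enough to evaluate $h_\E(w)$ whenever $w_k<0<w_i$ for all $i\ne k$. For such $w$, put
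\[
\gamma=-w_k\Big/\sum_{i\ne k}w_i>0,\qquad \E'=\{(e_i-\gamma e_k)_{i\ne k}:\ e\in\E\}.
\]
Then $h_\E(w)=h_{\E'}\big((w_i)_{i\ne k}\big)$. By Theorem~\ref{thm:main} for the short set $\E'$, it is enough to compute, for any given $z$, the short number
\[
\nu=\max_{x\in\PP}\min_{i\ne k}\,(z_i+x_i-\gamma x_k).
\]
By (F4), we need only test whether $\nu\ge t$. Consider the security game in which the defender and attacker get $(2+x_k,\,-\gamma x_k)$ at target $k$, and $(x_i,\,t-z_i-x_i)$ at each target $i\ne k$. The defender always prefers an attack on $k$, and she can make $k$ a best response exactly when $\nu\ge t$. So an SSE attacks $k$ if and only if $\nu\ge t$.

Finally, if $\E$ is downward closed, then DBR solves $\mathrm{DBR}^-$: replace the negative weight by $0$, and delete that target from the answer.
\end{proof}

\begin{proposition}\label{prop:hard}
There is a family of set systems over which DBR and zero-sum games are solvable in polynomial time, while computing an SSE is NP-hard.
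\end{proposition}
\begin{proof}
Let the $n$ targets be the edges of a complete graph and one extra target. Let $\E$ consist of $\mathbf 1$ and the incidence vectors of all cuts, the latter leaving the extra target uncovered. The strategy $\mathbf 1$ solves DBR, and together with a target of least $r_i$ it solves every zero-sum game. Now give weight $-n$ to the extra target and weights in $\{0,1\}$ to the edges. The strategy $\mathbf 1$ has negative weight, so $\mathrm{DBR}^-$ finds a maximum cut in the graph formed by the edges of weight $1$. This is NP-hard \cite{gjs}, and Theorem~\ref{thm:SSE} applies.
\end{proof}

Nash equilibria need no such correction.

\begin{theorem}[Xu \cite{xu}]\label{thm:NE}
For every $\E$, computing a best NE over $\E$ is polynomial-time equivalent to DBR over $\E$. The same holds for a worst NE.
\end{theorem}
\begin{proof}
An NE oracle gives zero-sum values, and so solves DBR by Theorem~\ref{thm:main}. For the converse, we solve two zero-sum games.

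The first is the game $(-\rho,\beta)$. It gives $\mu=\min_{x\in\PP}\max_i(\rho_i-\beta_ix_i)$ and a minimizer $x^*$. Put $z_i=(\rho_i-\mu)/\beta_i$, so that the attacker's utility at target $i$ is $\mu+\beta_i(z_i-x_i)$. By the definition of $\mu$,
\begin{equation}\label{eq:z}
x^*\ge z,\qquad\text{and}\qquad x_i\le z_i\ \text{ whenever $i$ is a best response to $x\in\PP$}.
\end{equation}
Write $U^d(x,y)=g\cdot y+F(x,y)$, where $g=c+\alpha\circ z$ and $F(x,y)=\sum_i\alpha_iy_i(x_i-z_i)$. By \eqref{eq:z}, the zero-sum security game with payoff $F$ has value $0$. Let $Y$ be its set of optimal attacker strategies.

If $(x,y)$ is an NE of the original game, then $x$ maximizes $F(\cdot,y)$, and \eqref{eq:z} gives
\[
0\le F(x^*,y)\le F(x,y)\le0 .
\]
Hence $y\in Y$ and $U^d(x,y)=g\cdot y$. Conversely, if $y\in Y$, then $F(x^*,y)\le0$ is a sum of non-negative terms, so they all vanish. Thus $x^*$ is a best response to $y$, and each target in the support of $y$ pays the attacker $\mu$, the most available against $x^*$. So $(x^*,y)$ is an NE.

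It remains to maximize $g\cdot y$ over $Y$. Choose a short integer $K\ge1$ such that $|g_i|\le K$ for all $i$, and distinct values of the objective $(\alpha\circ z,1)$ on $W_\alpha$ differ by at least $1/K$. For $\eps=1/(3K^2)$, the maximizers of $(\alpha\circ z+\eps g,1)$ in $W_\alpha$ are those maximizers of $(\alpha\circ z,1)$ with the largest $g\cdot y$. By \eqref{eq:key} and the sentence after it, every optimal attacker strategy of the zero-sum game $(-\alpha\circ z-\eps g,\alpha)$ maximizes $g\cdot y$ over $Y$. This is the second game we solve. For a worst NE, replace $\eps$ by $-\eps$.
\end{proof}

\section{Consequences of the Reductions}
Theorems~\ref{thm:main}, \ref{thm:SSE} and \ref{thm:NE} give the following corrected form of \cite[Corollary 6.1]{xu}.

\begin{corollary}
For every set system $\E$, these problems over $\E$ are polynomial-time equivalent:
\begin{enumerate}
\item[(1)] maximizing a non-negative linear objective;
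\item[(2)] solving zero-sum security games;
\item[(3)] computing a best, or a worst, Nash equilibrium.
\end{enumerate}
Each reduces to computing a strong Stackelberg equilibrium. That problem is equivalent to them exactly when $\mathrm{DBR}^-$ reduces to DBR, and in particular whenever $\E$ is downward closed.
\end{corollary}

Every hardness result derived from \cite{xu} therefore stands. So does every Stackelberg algorithm based on a best response routine that accepts negative weights, such as the greedy algorithm for matroids.

\section{Conclusions and Discussions}
The equivalence between zero-sum security games and best responses comes from identity \eqref{eq:key} and from program \eqref{eq:mix}, applied to each player in turn. Nash equilibria follow from two zero-sum games. Commitment can be strictly harder: Proposition~\ref{prop:hard} separates the SSE from the minimax equilibrium itself, so no change in the definition of DBR restores the four-way equivalence for all set systems unless $\mathrm{P}=\mathrm{NP}$. We have not tried to minimize the number of oracle calls, and it would be interesting to know how many game values are needed to compute one best response.

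\end{document}
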